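# Sharp Scaling Laws and Uniqueness of Equilibria for One-Dimensional Discrete Systems with Generalized Lennard–Jones $(m,n)$ Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range attraction causes the steps of a vicinal surface to bunch. We study the model of Luo, Xiang and Yip, in which $N$ steps interact through a Lennard–Jones $(m,n)$ potential with an adjustable range. For all $-1<m<n$, all ranges and all critical points, we give matching bounds for the minimal terrace length and the system size, and the corresponding energy law. This proves that the system size is comparable to $N$ times the minimal terrace length, as those authors expected, and completes their phase diagram. For $n>1$ we find the order of every terrace, which reveals a further transition at $mn=1$. The energy is not convex, but its critical point is unique whenever all steps interact, and also whenever $n\ge1$ and the range is large. Finally, we obtain the leading constants in the energy and size of minimizers.

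## 1 Introduction

In strained epitaxial growth, atomic steps attract each other at large distances and repel at small ones. In the model of Tersoff et al. [1], this competition gathers the steps into bunches. Luo, Xiang and Yip [2] proved scaling laws for that model. In [3] they embedded it, as the case $(m,n)=(0,2)$, in the family of potentials
$$V(x)=-\frac1m|x|^{-m}+\frac1n|x|^{-n},\qquad -1<m<n .$$
The first term is read as $\log|x|$ if $m=0$, and the second as $-\log|x|$ if $n=0$. The energy of a configuration $X=(x_1<\dots<x_N)$ is
$$E[X]=\sum_{0<j-i\le K}V(x_j-x_i),\qquad K=\min(\lfloor N^\alpha\rfloor,N-1),\quad 0\le\alpha\le1 .$$

The main theorem of [3] concerns minimizers for $-1<m<1<n$ and $\alpha>0$. It determines the order of the energy and of the smallest gap $\lambda_N$, with logarithmic losses at $m=0$. For the width $w_N=x_N-x_1$ it gives
$$(N-1)\lambda_N\le w_N\le CN^{1-\beta}$$
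with some $\beta>0$. An essentially matching upper bound is obtained there only for $\alpha=1$ and $m\le0$, after discarding a fixed fraction of the steps at each end. The authors expect $w_N$ to be of order $N\lambda_N$ in general. For $n\le1$, and for $m=1$, they bound the energy from above and leave the scaling laws open. Their later paper [4] treats a periodic continuum model.

Three questions remain. What is the size of a bunch throughout the phase diagram? Do the rescaled energy and size converge? Can there be equilibria other than the ground state? We answer the first two for all $m,n,\alpha$. We answer the third in a range that includes, for large $N$, all parameters in the two main theorems of [3].

## 2 Main Results

We allow any integer $1\le K\le N-1$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $m$ and $n$. The minimum energy is denoted by $E_N$.

**Definition 1.** The terrace lengths are $l_i=x_{i+1}-x_i$. We put
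$$\lambda_N=\min_i l_i,\qquad w_N=x_N-x_1,\qquad d_i=\min(i,N-i,K).$$

**Definition 2.** Let $\sigma_s(k)=\sum_{h=1}^kh^{-s}$ and
$$\ell_k=\Big(\frac{\sigma_n(k)}{\sigma_m(k)}\Big)^{\frac1{n-m}},\qquad \ell=\ell_K,\qquad e_K=\sigma_n(K)\ell^{-n}=\sigma_m(K)\ell^{-m}.$$
The uniform step train with spacing $\ell$ has energy $E^0=\sum_{k\le K}(N-k)V(k\ell)$.

The orders of $\ell$ and $e_K$ are tabulated in Section 3.

**Theorem 1 (scaling laws).** Let $-1<m<n$. Every critical point $X$ of $E$ satisfies the following.

(A) *Energy.* If $mn\ne0$, then $-\operatorname{sgn}(mn)E[X]\asymp Ne_K$. If $mn=0$, then
$$E[X]=\log(K\ell)\sum_{k\le K}(N-k)+O(NK).$$

(B) *Minimal terrace length.* $\lambda_N\asymp\ell$.

(C) *System size.* $w_N\asymp N\ell$.

**Theorem 2 (individual terraces).** Let $n>1$. Every critical point satisfies $l_i\asymp b(d_i)$ for all $i$, where
$$b(d)=\begin{cases}\ell\,(K/d)^{\frac1{n+1}},& mn<1,\\ d^{-\frac1{n+1}}\big(\log(eK/d)\big)^{-\frac1{n-m}},& mn=1,\\ \ell_d,& mn>1.\end{cases}$$

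**Theorem 3 (uniqueness).** Suppose that either

(i) $K=N-1$, with any $N\ge2$ and $-1<m<n$; or

(ii) $n\ge1$ and $K\ge K_0(m,n)$.

Then, up to translation, $E$ has exactly one critical point $X$, and it is the global minimizer. In case (i), every configuration $Y$ satisfies
$$E[Y]-E[X]\ge\sum_{i<j}(x_j-x_i)^{-m}\,\Psi\Big(\frac{y_j-y_i}{x_j-x_i}\Big),\qquad \Psi:=V-V(1)\ge0. \tag{1}$$

To describe the limit profile, let $\phi_s(\tau)=(\tau^{-s}-1)/s$ and $\phi_0(\tau)=-\log\tau$. Let $\mathcal U$ be the class of bounded functions $v$ on $[0,1]$ with $\Delta v:=v(b)-v(a)\ge c(b-a)$ for some $c>0$ and all $a<b$. Define $\mathcal F=\mathcal G_n-\mathcal G_m$, where
$$\mathcal G_s(v)=\begin{cases}\displaystyle(1-s)\iint_{a<b}(b-a)^{-s}\phi_s\Big(\frac{\Delta v}{b-a}\Big)\,da\,db,& s<1,\\[2mm] \displaystyle\int_0^1\phi_s(v')\,da,& s\ge1.\end{cases}$$

**Theorem 4 (leading constants).** Let $-1<m<n$, and consider minimizers.

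(A) Put $\varepsilon=K/N$ if $m<1$, and $\varepsilon=K/(N\log(1+K))$ if $m\ge1$. Then
$$0\le E^0-E_N\lesssim\varepsilon Ne_K,\qquad\Big|\frac{w_N}{(N-1)\ell}-1\Big|\lesssim\sqrt\varepsilon .$$

(B) Let $m<1$ and $K=N-1$. Let $u_N$ be the continuous function on $[0,1]$ with mean zero and slope $l_i/\ell$ on $[\frac{i-1}K,\frac iK]$. Then $\mathcal F$ has a minimizer $u_*\in\mathcal U$ with mean zero, unique up to null sets. As $N\to\infty$,
$$u_N\to u_*\ \text{a.e.},\qquad\frac{E_N-E^0}{Ne_K}\to\mathcal F(u_*),\qquad\frac{w_N}{N\ell}\to u_*(1^-)-u_*(0^+).$$

**Corollary 1.** For $-1<m<n<1$, the energy $\iint V(x-y)\,d\nu(x)\,d\nu(y)$ has a unique minimizer among probability measures on $\mathbb R$, up to translation.

**Remark 1.**

1. Theorem 1 gives $w_N\asymp N\lambda_N$ and removes the logarithmic losses at $m=0$. Bunching, meaning $w_N/N\to0$, occurs exactly when $m\le1$ and $\alpha>0$.
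2. In Theorem 4(A), $\varepsilon\to0$ unless $\alpha=1$ and $m<1$, which is the case covered by (B). For example, $w_N\sim\frac{\pi}{\sqrt6}N^{1-\alpha/2}$ when $(m,n)=(0,2)$ and $0<\alpha<1$.
3. For $n>1$, the longest terrace tends to zero as $K\to\infty$ if $mn\le1$. It stays of order one if $mn>1$.
4. We do not prove uniqueness when $1<K<N-1$ and either $n<1$ or $K<K_0$. Theorems 1 and 4(A) do cover these cases. We also leave open the analogue of Theorem 2 for $n\le1$, and the leading constant of $\lambda_N$.

We now compare with related work. Ventevogel [5] proved that equal spacing is optimal for the infinite chain with $1<m<n$, and Theorem 4(A) is a relative of that result. Gardner and Radin [6] proved that the classical Lennard–Jones chain has a unique ground state. Theorem 3(i) extends this to all exponents and all critical points.

The idea of showing by Jensen's inequality that any stationary state is a global minimizer comes from aggregation–diffusion equations [7, 8]. Their repulsion is local. Ours is not, and Lemma 3 below deals with this difference. The line $mn=1$ corresponds to the regularity threshold $m^*$ of [7]. Comparing the forces at the two ends of an extremal gap, as in Lemma 1, is a device used in [9]. Lemma 2 borrows the covering argument of the Hardy–Littlewood maximal inequality.

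For power-law energies of measures, the usual convexity method gives uniqueness for attraction exponents in $[2,4]$ (see [10]), and Shu [11] extended it beyond that interval. In Corollary 1 the attraction exponent $-m$ is below $1$. We know of no earlier uniqueness theorem in that range.

Section 3 collects basic facts and the phase diagram. The theorems are proved in Section 4, and one limit computation is placed in the Appendix.

## 3 The Uniform Step Train and the Phase Diagram

Write
$$p=m+1,\qquad q=n+1,\qquad g(x)=-V'(x)=x^{-q}-x^{-p},\qquad M=N-1,\qquad K'=\lceil K/2\rceil .$$
A *block* $I$ is a set of at most $K$ consecutive indices in $\{1,\dots,M\}$, and $L_I=\sum_{i\in I}l_i$. Then $E=\sum_IV(L_I)$, and critical points are characterized by the force balance
$$R_i:=\sum_{I\ni i}L_I^{-q}=\sum_{I\ni i}L_I^{-p}=:A_i\qquad(1\le i\le M). \tag{2}$$
For $h\le K$, exactly $\min(h,i,N-i,N-h)$ blocks of $h$ terraces contain $i$. This number is at most $\min(h,d_i)$, with equality if $h\le K'$.

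A minimizer exists. Indeed, reducing any $l_i>1$ to $1$ lowers $E$, so the infimum is attained in $[0,1]^M$. A terrace of length zero has infinite energy if $n\ge0$. If $n<0$, opening it to length $t$ gains order $t^{|n|}$ and costs $O(t)$.

The spacing $\ell$ is the one for which a uniform train satisfies (2) away from its ends, since
$$\sigma_n(k)\ell_k^{-q}=\sigma_m(k)\ell_k^{-p}. \tag{3}$$
For $K\ge2$ the orders are as follows, with the regions named as in [3].

| Region | Exponents | $\ell_K$ | $e_K$ |
|---|---|---|---|
| A | $m<n<1$ | $K^{-1}$ | $K$ |
| B | $m<n=1$ | $K^{-1}(\log K)^{\frac1{1-m}}$ | $K(\log K)^{-\frac m{1-m}}$ |
| C | $m<1<n$ | $K^{-\frac{1-m}{n-m}}$ | $K^{\frac{n(1-m)}{n-m}}$ |
| D | $1=m<n$ | $(\log K)^{-\frac1{n-1}}$ | $(\log K)^{\frac n{n-1}}$ |
| E | $1<m<n$ | $1$ | $1$ |

In particular, $\ell_k\le1$, and $1\lesssim h\ell_h\lesssim k\ell_k$ for $h\le k$. Halving $k$ changes $\ell_k$ and $\sigma_s(k)$ by bounded factors.

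The indices $h\le k$ with $\sigma_m(h)\ge\sigma_m(k)/2$ satisfy $\ell_h^{n-m}\le2\ell_k^{n-m}$. Hence
$$\sum_{h\le k,\ \ell_h^{n-m}\le2\ell_k^{n-m}}h^{-m}\ge\tfrac12\sigma_m(k). \tag{4}$$
Applying this with $\lceil k/2\rceil$ in place of $k$, and using (3), gives
$$\sum_{h\le\lceil k/2\rceil}h^{-m}\ell_h^{-p}\gtrsim\sigma_n(k)\ell_k^{-q}. \tag{5}$$

For $s>-1$ the function $\phi_s$ is convex and decreasing, and $\phi_s(\tau)\ge1-\tau$. For $\tau\ge c>0$ we have $|\phi_s(\tau)|\le C(c,s)\tau$. Also $\Psi=\phi_n-\phi_m$ vanishes only at $1$, and $\Psi''(1)>0$. Energies will be compared through the identity
$$V(L\tau)-V(L)=L^{-n}\phi_n(\tau)-L^{-m}\phi_m(\tau)=L^{-m}\Psi(\tau)+Lg(L)\phi_n(\tau). \tag{6}$$

## 4 Proof of the Theorems

### 4.1 Useful Lemmas

**Lemma 1.** Every critical point satisfies $\lambda_N\gtrsim\ell$.

*Proof.* Let $l_i=\lambda=\lambda_N$. Put $a_k=x_{i+k}-x_i$ and $a_k'=x_{i+1}-x_{i+1-k}$, with the value $\infty$ if the step does not exist, and set $g(\infty)=0$. Subtracting the equations $\partial E/\partial x_i=0$ and $\partial E/\partial x_{i+1}=0$ gives
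$$\sum_{k\le K}\big[g(a_k)-g(a_{k+1}-\lambda)\big]+\sum_{k\le K}\big[g(a'_k)-g(a'_{k+1}-\lambda)\big]=0 .$$
By minimality of $l_i$ we have $a_{k+1}-\lambda\ge a_k$. So the first sum is $\int_OV''$, where $O$ is the disjoint union of the intervals $(a_k,a_{k+1}-\lambda)$, $k\le K$. The second sum is $\int_{O'}V''$ for the analogous set $O'$. Since $\int_0^\infty(V'')^-=\max V'\le1$, the integral of $(V'')^+$ over either set is at most $2$.

Fix $r_0\in(0,1)$ such that $V''$ decreases and $rV''(r)>4$ on $(0,r_0]$. Let $k_0=\min(K,\lfloor r_0/(2\lambda)\rfloor)$ and $k\le k_0$. The set $(0,a_k)\setminus O$ has measure at most $k\lambda$. If $a_k>2k\lambda$, then
$$\int_O(V'')^+\ge k\lambda V''(2k\lambda)>2,$$
which is impossible. Thus $a_k\le2k\lambda$, and likewise $a_k'\le2k\lambda$.

It follows that for each $k\le k_0$ there are $k$ blocks of $k$ terraces containing $i$, each of length at most $4k\lambda$. By (2),
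$$(4\lambda)^{-q}\sigma_n(k_0)\le R_i=A_i\le\lambda^{-p}\sigma_m(K).$$

If $k_0=0$, then $\lambda>r_0/2\gtrsim\ell$. Otherwise the last display proves the lemma whenever $\sigma_n(k_0)\gtrsim\sigma_n(K)$, in particular if $k_0=K$ or $n>1$. In the remaining cases $k_0\asymp1/\lambda$ and $k_0<K$. For $n<1$ this gives $\lambda\gtrsim1/K\asymp\ell$. For $n=1$, either $\lambda\ge K^{-1/2}\gtrsim\ell$, or $k_0\gtrsim K^{1/2}$ and so $\sigma_1(k_0)\gtrsim\sigma_1(K)$. ∎

For $k\le K$ define
$$D_k=\max_{|I|=k}L_I,\qquad S(k)=\sum_{h\le K'}\min(h,k)D_h^{-p}.$$
Counting blocks gives $A_i\ge S(d_i)$. The next lemma finds, inside a long block, one terrace across which the repulsion is small.

**Lemma 2.** At a critical point, if $k\le K$ and $D_k\ge8$, then $S(k)\lesssim\sigma_n(k)(k/D_k)^q$.

*Proof.* Take a block $J$ with $|J|=k$ and $L_J=D_k$. For $j\in J$, let $r_j\ge1$ be the position of $j$ counted from the nearer end of $J$. Put
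$$\theta=\frac1{\max(q,2)},\qquad\rho(I)=\sum_{j\in I}(k/r_j)^\theta,\qquad t=\frac{D_k}{8\rho(J)}\asymp\frac{D_k}k .$$

Call $I\subset J$ *dense* if $L_I<t\rho(I)$. A minimal family of dense blocks with the same union as all of them covers each index at most twice. So the terraces belonging to dense blocks have total length at most $2t\rho(J)=D_k/4$. The terraces lying entirely within distance $2$ of an end of $J$ have total length at most $4\le D_k/2$. Choose $i\in J$ of neither kind, and let $r=r_i$.

Every block $I\ni i$ not contained in $J$ has $L_I>2$, hence $L_I^{-q}\le2^{p-q}L_I^{-p}$. These terms of $R_i$ can therefore be absorbed in $A_i$, and (2) gives
$$A_i\lesssim\sum_{i\in I\subset J}L_I^{-q}\le t^{-q}\sum_{i\in I\subset J}\rho(I)^{-q}.$$
At most $\min(h,r)=hr/\max(h,r)$ of these blocks have $h$ terraces. Each of them has $\rho(I)\gtrsim h\,(k/\max(h,r))^\theta$. Since $\theta q\le1$,
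$$A_i\lesssim t^{-q}\,r\,k^{-\theta q}\sum_{h\le k}h^{-(1-\theta)q}\lesssim t^{-q}\,\frac rk\,\sigma_n(k).$$
In the last step, the sum equals $\sigma_n(k)$ if $q\ge2$, and is $O(k^{1-q/2})$ if $q<2$.

On the other hand, $d_i\ge r$, so $A_i\ge S(r)\ge\frac rkS(k)$. ∎

The following lemma is the key to uniqueness.

**Lemma 3.** Let $\omega_k>0$, and let $(c_{jk})_{1\le j<k\le N}$ be real numbers such that, for each $j$,

(a) $\sum_{k>j}c_{jk}=\sum_{h<j}c_{hj}$;

(b) $c_{jk}/\omega_k$ is nonincreasing in $k>j$.

If $f_{jk}\le f_{jr}+f_{rk}$ whenever $j<r<k$, then $\sum_{j<k}c_{jk}f_{jk}\ge0$.

*Proof.* We use induction on $N$, the case $N=1$ being empty. By (a), the first row has $\sum_kc_{1k}^+=\sum_kc_{1k}^-=:Z$. If $Z=0$, delete the index $1$.

Otherwise put $\pi_{rk}=c_{1r}^+c_{1k}^-/Z$. By (b), $\pi_{rk}=0$ unless $r<k$. The row and column sums of $\pi$ are $c_{1r}^+$ and $c_{1k}^-$. Therefore
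$$\sum_kc_{1k}f_{1k}=\sum_{r<k}\pi_{rk}(f_{1r}-f_{1k})\ge-\sum_{r<k}\pi_{rk}f_{rk}.$$
It suffices to check that $c-\pi$ satisfies (a) and (b) on $\{2,\dots,N\}$. In (a), the left side decreases by $c_{1j}^+$ and the right side by $c_{1j}+c_{1j}^-=c_{1j}^+$. Property (b) persists because $c_{1k}^-/\omega_k$ is nondecreasing. ∎

Its counterpart for the uniform train is as follows.

**Lemma 4.** If $F_{h+k}\le F_h+F_k$ whenever $h+k\le K$, then $\sum_{k\le K}g(k\ell)F_k\ge0$.

*Proof.* Let $a_k=\sum_{h\le k}F_h/\sum_{h\le k}h$. Summing $F_{k+1}\le F_h+F_{k+1-h}$ over $h\le k$ gives $F_{k+1}\le(k+1)a_k$. Hence $a_k$ is nonincreasing.

By (3), $\sum_kk\,g(k\ell)=0$. If no $g(k\ell)$ is positive, they all vanish. Otherwise $g(k\ell)$ is positive and decreasing up to some $k_0$, and nonpositive afterwards. Consider
$$\sum_kg(k\ell)F_k=\sum_kg(k\ell)(F_k-ka_{k_0}).$$
The terms with $k>k_0$ are nonnegative. For $k\le k_0$, the partial sums of $F_k-ka_{k_0}$ are nonnegative, so summation by parts handles the remaining terms. ∎

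### 4.2 Proof of Theorem 1 (Scaling Laws)

**Proof of (B) and (C).** We claim that
$$D_k\lesssim k\ell_k\qquad(k\le K). \tag{7}$$
Let $T=\max_{k\le K}D_k/(k\ell_k)$ be attained at $k$. If $D_k<8$, then $T\lesssim1$. Otherwise (5) and Lemma 2 give
$$T^{-p}\sigma_n(k)\ell_k^{-q}\lesssim S(k)\lesssim T^{-q}\sigma_n(k)\ell_k^{-q}.$$
Since $q>p$, again $T\lesssim1$. This proves (7). Together with Lemma 1,
$$N\ell\lesssim M\lambda_N\le w_N\le\lceil M/K\rceil D_K\lesssim N\ell .$$

**Proof of (A).** Let $\tau_I=L_I/(|I|\ell)$. Then $\tau_I\gtrsim1$, and $\sum_{|I|=k}\tau_I\le w_N/\ell\lesssim N$ for each $k$. By (6),
$$|E[X]-E^0|\lesssim Ne_K .$$
If $mn=0$, then $e_K=K$ and $E^0=\log(K\ell)\sum_k(N-k)+O(NK)$, which gives the claim.

Let $mn\ne0$. Multiplying (2) by $l_i$ and summing gives $\sum_IL_I^{-n}=\sum_IL_I^{-m}$. Hence
$$E[X]=\Big(\frac1n-\frac1m\Big)\sum_IL_I^{-m}.$$
The sum is $\lesssim Ne_K$ because $\tau_I^{-m}\lesssim\tau_I$. It is $\gtrsim Ne_K$ because, for each $k\le K'$, at least $N/4$ blocks of $k$ terraces have $\tau_I\asymp1$. ∎

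We record a consequence of (3) and (7) for later use. If $m<1$, then
$$S(k)\gtrsim kKD_K^{-p}\gtrsim\frac kK\,\sigma_n(K)\ell^{-q}. \tag{8}$$

### 4.3 Proof of Theorem 2 (Individual Terraces)

Here $\sigma_n\asymp1$, and $np/q-1$ has the sign of $mn-1$. Write $\Lambda_d=\log(eK/d)$. In all three cases,
$$(d/h)^{1/q}\,b(d)\lesssim b(h)\lesssim b(d)\qquad(d\le h\le K). \tag{9}$$

**1. Lower bound.** We first check that
$$\Sigma(d):=\sigma_m(d)\,b(d)^{-p}+d\sum_{d<h\le K}(hb(h))^{-p}\lesssim b(d)^{-q}.$$

- If $mn<1$, then $hb(h)=K\ell(h/K)^{n/q}$. Both terms are $\lesssim dK(K\ell)^{-p}\asymp b(d)^{-q}$.
- If $mn=1$, then $(hb(h))^{-p}=h^{-1}\Lambda_h^{p/(q-p)}$. Both terms are $\lesssim d\Lambda_d^{q/(q-p)}=b(d)^{-q}$.
- If $mn>1$, then (9) bounds the second term by $Cd^{1-m}b(d)^{-p}$, hence by a multiple of the first. The first is $\asymp b(d)^{-q}$ by (3).

Let $t=\min_jl_j/b(d_j)$ be attained at $i$. If $i\in I$ and $|I|=h$, then $d_j\le d_i+h$ for all $j\in I$. So (9) gives
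$$L_I\gtrsim t\,h\,b(\max(h,d_i)). \tag{10}$$
Consequently,
$$t^{-q}b(d_i)^{-q}=l_i^{-q}\le R_i=A_i\lesssim t^{-p}\Sigma(d_i)\lesssim t^{-p}b(d_i)^{-q}.$$
Thus $t\gtrsim1$. In particular, (10) holds for every $i$ with $t$ replaced by $1$.

**2. The attraction is large.** We claim that $S(d)\gtrsim b(d)^{-q}$. For $mn<1$ this is (8). For $mn>1$ it follows from (5) and (7).

Let $mn=1$, so that $np=q$ and $\ell\asymp K^{-1/q}$. Put $Y_k=1+\sum_{k\le h\le K'}D_h^{-p}$. By (8) and the definition of $S$, we have $S(k)\gtrsim kY_k$. It suffices to prove $Y_k^{1-p/q}\gtrsim\Lambda_k$, and we may assume that $K$ is large.

For $\sqrt K\le k\le K'$ we have $D_k\ge k\lambda_N\ge8$, since $q>2$. Lemma 2 gives $D_k^{-q}\gtrsim k^{-n}Y_k$, that is,
$$Y_k-Y_{k+1}=D_k^{-p}\gtrsim k^{-1}Y_k^{p/q}.$$
By concavity, $Y_k^{1-p/q}-Y_{k+1}^{1-p/q}\gtrsim1/k$. Summing proves the claim for $k\ge\sqrt K$. For smaller $k$, use that $Y_k$ is nonincreasing and $\Lambda_k\asymp\log K$.

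**3. Upper bound.** Fix $i$, and write $d=d_i$ and $l_i=s\,b(d)$. The blocks of $h$ terraces contribute at most $hl_i^{-q}$ to $R_i$. By (9) and (10), their contribution is also
$$\lesssim\min(h,d)\big(hb(\max(h,d))\big)^{-q}\lesssim h^{-n}b(d)^{-q}.$$
Since $R_i=A_i\ge S(d)\gtrsim b(d)^{-q}$, we obtain
$$1\lesssim\sum_{h\ge1}\min(hs^{-q},h^{-n}).$$
As $n>1$, the right side tends to zero when $s\to\infty$. Hence $s\lesssim1$. ∎

### 4.4 Proof of Theorem 3 (Uniqueness)

Let $X$ be a critical point and $Y$ any configuration. For all $j<k$ put
$$L_{jk}=x_k-x_j,\qquad\tau_{jk}=\frac{y_k-y_j}{L_{jk}},\qquad f_{jk}=L_{jk}\chi(\tau_{jk}),\qquad\chi(\tau)=\phi_n(\tau)+\tau-1 .$$
Since $\chi$ is convex and nonnegative, $0\le f_{jk}\le f_{jr}+f_{rk}$ for $j<r<k$.

Let $g_{jk}=g(L_{jk})$ for $k-j\le K$, and $g_{jk}=0$ otherwise. Criticality says that $(g_{jk})$ satisfies condition (a) of Lemma 3. In particular, $\sum g_{jk}L_{jk}(\tau_{jk}-1)=0$. So (6) yields
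$$E[Y]-E[X]=\sum_{k-j\le K}\big[L_{jk}^{-m}\Psi(\tau_{jk})+g_{jk}f_{jk}\big]. \tag{11}$$

We take $\omega_k=e^{-qx_k}$. A direct computation gives
$$-x^p\big(g'(x)+qg(x)\big)=q(x^{p-q}-1)(x^{-1}-1)+\frac{q-p}x\ge c_0>0. \tag{12}$$
Indeed, the middle expression is positive, and it tends to $\infty$ at $0$ and to $q$ at $\infty$.

**Case (i).** By (12), $e^{qx}g(x)$ is decreasing, so $(g_{jk})$ satisfies condition (b). Lemma 3 and (11) give (1). Taking $Y$ to be a minimizer forces every $\tau_{jk}$ to equal $1$.

**Case (ii).** The cutoff destroys (b), and we restore it by a small correction. Let $\lambda=\lambda_N$, $H=K\lambda$ and $D=D_K$. By Theorem 1 and (7), $H\asymp D\asymp K\ell$. Since $n\ge1$, these quantities are as large as we wish when $K_0$ is large. In particular,
$$\beta_j:=-g_{j,j+K}\in[\tfrac12D^{-p},H^{-p}]\qquad(j+K\le N).$$
Define $\eta_{jk}=\beta_je^{-q(x_k-x_{j+K})}$ for $k>j+K$, and $\eta_{jk}=0$ otherwise. Set
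$$c_{jk}=g_{jk}-\eta_{jk}+\xi_{jk}+\zeta_{jk},\qquad\xi_{jk}=\frac{\mathbf 1_{k\le j+K}}K\sum_h\eta_{jh},\qquad\zeta_{jk}=\frac1K\sum_{j-K\le h<j}\eta_{hk}.$$

The correction is a sum of elementary changes. For each pair $(j,k)$ and each $j<r\le j+K$, the amount $\eta_{jk}/K$ is subtracted at $(j,k)$ and added at both $(j,r)$ and $(r,k)$. Each such change preserves (a).

By a geometric series, every row sum and column sum of $\eta$ is at most $H^{-p}/(q\lambda)$. Therefore
$$0\le\xi_{jk},\ \zeta_{jk}\le\delta:=H^{-p-1}/q .$$

We verify (b). Let $j<k<\min(j+K,N)$ and $W=\int_{x_k}^{x_{k+1}}e^{qx}dx\ge\lambda e^{qx_k}$. In passing from $k$ to $k+1$:

- $g_{jk}/\omega_k$ decreases by at least $c_0D^{-p}W$, by (12);
- $\xi_{jk}/\omega_k$ increases by at most $q\delta W=H^{-p-1}W$;
- $\zeta_{jk}/\omega_k$ gains at most the term $h=k-K$, which is at most $H^{-p}e^{qx_k}/K\le H^{-p-1}W$.

The net change is negative when $H$ is large. For $k\ge j+K$, both $(g_{jk}-\eta_{jk})/\omega_k$ and $\zeta_{jk}/\omega_k$ are constant, while $\xi_{jk}$ drops to zero. Thus (b) holds.

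Moreover, $c_{j,j+K}\le-\frac12D^{-p}+2\delta<0$, so $c_{jk}<0$ for all $k>j+K$. Since $f\ge0$, Lemma 3 gives
$$0\le\sum_{j<k}c_{jk}f_{jk}\le\sum_{k-j\le K}(g_{jk}+2\delta)f_{jk}. \tag{13}$$

Now let $Y$ be a minimizer. Comparing the two sides near $0$, $1$ and $\infty$ shows that $\chi(\tau)\lesssim\max(1,\tau)^p\Psi(\tau)$. Applying (7) to both $X$ and $Y$, we get for $k-j\le K$
$$f_{jk}\lesssim\max(L_{jk},y_k-y_j)^p\,L_{jk}^{-m}\Psi(\tau_{jk})\lesssim H^pL_{jk}^{-m}\Psi(\tau_{jk}).$$
With (11) and (13), this gives
$$0\ge E[Y]-E[X]\ge(1-C/H)\sum_{k-j\le K}L_{jk}^{-m}\Psi(\tau_{jk}).$$
For $H>C$, it follows that $X$ is a translate of $Y$. ∎

### 4.5 Proof of Theorem 4 (Leading Constants)

**Proof of (A).** Extend the terrace lengths periodically with period $M$. For $k\le K$, let $\langle\cdot\rangle_k$ denote the average over the $M$ runs of $k$ consecutive terraces. A run of length $L$ has $\tau=L/(k\ell)$. By Lemma 1 and (7),
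$$1\lesssim\tau\lesssim\ell_k/\ell,\qquad\langle\tau\rangle_k=\bar\tau:=\frac{w_N}{M\ell}.$$
By convexity, $F_k=k\langle\phi_n(\tau)\rangle_k$ is subadditive. So (6) and Lemma 4 give
$$M\sum_{k\le K}\langle V(L)-V(k\ell)\rangle_k\ge M\sum_{k\le K}(k\ell)^{-m}\langle\Psi(\tau)\rangle_k\gtrsim Ne_K(\bar\tau-1)^2. \tag{14}$$
For the last inequality, keep only those $k$ with $\ell_k^{n-m}\le2\ell^{n-m}$. For them $\tau\asymp1$, so $\Psi(\tau)\gtrsim(\tau-1)^2$. Then use Jensen's inequality and (4).

The left side of (14) equals $E_N-E^0+B$. Here $B$ collects, for each $k$, the $k-1$ runs that wrap around. Since $\phi_n(\tau)\lesssim1$ and $-\phi_m(\tau)\le\tau$,
$$B\lesssim\ell^{-n}\sum_{k\le K}k^{1-n}+\ell^{-m}\sum_{k\le K}k^{1-m}\frac{\ell_k}\ell\lesssim\varepsilon Ne_K .$$
For $m<1$, the last bound uses only $k\le K$ and $k\ell_k\lesssim K\ell$. For $m\ge1$, it uses $\sum_{k\le K}k^{1-s}\lesssim K/\log(1+K)$ for $s=n$, and for $s=m$ when $m>1$. When $m=1$ it also uses $\sum_{k\le K}\ell_k\lesssim K\ell$. As $E_N\le E^0$, both assertions follow.

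**Proof of (B).** For $v\in\mathcal U$, let $\tau_I$ be the difference quotient of $v$ over the interval $\bigcup_{i\in I}[\frac{i-1}M,\frac iM]$, and put
$$\mathcal G_s^N(v)=\frac1{M\sigma_s(M)}\sum_I|I|^{-s}\phi_s(\tau_I).$$
By (6), the configuration $y_i=M\ell\,v(\frac{i-1}M)$ has energy
$$E^0+Me_K(\mathcal G_n^N-\mathcal G_m^N)(v).$$
We use the following lemma, proved in the Appendix.

**Lemma 5.** Let $v_N\in\mathcal U$ be uniformly bounded, with a common constant $c$. Suppose that $v_N\to v\in\mathcal U$ at the continuity points of $v$ in $(0,1)$. If $s<1$, then $\mathcal G_s^N(v_N)\to\mathcal G_s(v)$. If $s\ge1$, then $\liminf\mathcal G_s^N(v_N)\ge\mathcal G_s(v)$ and $\mathcal G_s^N(v)\to\mathcal G_s(v)$.

Put $\mathcal F_N=(E_N-E^0)/(Me_K)$. Minimality and Lemma 5 give $\limsup\mathcal F_N\le\mathcal F(v)$ for every $v\in\mathcal U$. By Theorem 1 and Helly's theorem, every subsequence of $(u_N)$ has a further subsequence converging to some $u\in\mathcal U$. Along it, $\liminf\mathcal F_N\ge\mathcal F(u)$. Hence $\mathcal F_N\to\min\mathcal F$, and every such $u$ is a minimizer.

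Apply (1) with $Y$ built from $v$, and divide by $Me_K$. Fatou's lemma gives
$$\mathcal F(v)-\min\mathcal F\ge(1-m)\iint_{a<b}(\Delta u)^{-m}\Psi(\Delta v/\Delta u)\,da\,db .$$
So the minimizer is unique up to constants, and the whole sequence $u_N$ converges to $u_*$. It remains to treat the width.

*Case $n\ge1$.* Lemma 2 and (8) give
$$D_k\le8+CK\ell\,(k/K)^{n/q}.$$
Since $K\ell\to\infty$, the $u_N$ are asymptotically equicontinuous. They therefore converge uniformly on $[0,1]$, which gives the limit of $w_N/(N\ell)$.

*Case $n<1$.* Now $M\ell\to\kappa=(\frac{1-m}{1-n})^{1/(n-m)}$. Translate so that $x_i=M\ell\,u_N(\frac{i-1}M)$. The $x_i$ stay bounded, and their empirical measures converge to the law $\mu$ of $\kappa u_*$. This measure has bounded density and compact support, so $U=V*\mu$ is continuous.

Let $z$ be a limit point of steps $x_i$, with $i=i(N)$. Since all pairs interact, moving $x_i$ to any point $y$ cannot lower the energy:
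$$\sum_{j\ne i}V(x_i-x_j)\le\sum_{j\ne i}V(y-x_j).$$
Average over $y$ in a small interval, divide by $N$, let $N\to\infty$, and then shrink the interval. By lower semicontinuity of $V$, we obtain $U(z)=\min U$.

This applies in particular to the right endpoint $z_+$ of the support of $\mu$. By (12), $e^{qy}U'(y)$ is strictly increasing for $y>z_+$. If some limit point had $z>z_+$, then $U'(z)=0$, and so $U'<0$ on $(z_+,z)$. This would give $U(z)<U(z_+)$, a contradiction. Thus $x_N\to z_+$, and the left endpoint is treated in the same way. ∎

**Proof of Corollary 1.** Write $\mathcal I(\nu)$ for the energy of $\nu$, and keep $\mu$ and $\kappa$ as above. Lower semicontinuity gives $\liminf E_N/\binom N2\ge\mathcal I(\mu)$.

Let $\nu$ have finite energy and quantile function $v$. Let $Y$ be the ordered list of the first $N$ terms of an independent sample from $\nu$. Then the expectation of $E[Y]$ is $\binom N2\mathcal I(\nu)$. Ties can occur only if $n<0$, and in that case (1) extends to them by continuity.

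Almost surely, the empirical quantile functions converge to $v$ a.e. Taking expectations in (1) and using Fatou's lemma gives
$$\mathcal I(\nu)\ge\mathcal I(\mu)+2\iint_{a<b}(\kappa\Delta u_*)^{-m}\,\Psi\Big(\frac{\Delta v}{\kappa\Delta u_*}\Big)\,da\,db .$$
So $\mu$ is a minimizer, and any other minimizer is a translate of it. ∎

## Appendix A. Proof of Lemma 5

For each $k$ we have $\tau_I\ge c$ and $\sum_{|I|=k}\tau_I=O(M)$.

**Case $s<1$.** Since $|\phi_s(\tau)|\le C\tau$, the blocks with $|I|\le\delta M$ contribute $O(\delta^{1-s})$ to $\mathcal G_s^N(v_N)$. The region $b-a\le\delta$ contributes $O(\delta^{1-s})$ to $\mathcal G_s(v)$ for the same reason. The remaining blocks give the integral of a uniformly bounded step function. By monotonicity of $v_N$, and since $\sigma_s(M)\sim M^{1-s}/(1-s)$, this step function converges a.e. to the integrand of $\mathcal G_s(v)$. Let $N\to\infty$ and then $\delta\to0$.

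**Case $s\ge1$.** Now $\phi_s$ is bounded on $[c,\infty)$. The sizes $k>M/\log M$ carry a vanishing fraction of $\sigma_s(M)$ and can be ignored.

Choose finitely many adjacent intervals $Q\subset(0,1)$ of length at most $\delta$, with endpoints at continuity points of $v$, that cover all but length $\delta$ of $[0,1]$. Let $v(Q)$ be the increment of $v$ over $Q$. Uniformly in $k\le M/\log M$, there are $(|Q|+o(1))M$ blocks of $k$ terraces inside $Q$, and the mean of their $\tau_I$ is at most $v(Q)/|Q|+o(1)$. Since $\phi_s$ is convex and decreasing,
$$\liminf\mathcal G_s^N(v_N)\ge\sum_Q|Q|\,\phi_s\Big(\frac{v(Q)}{|Q|}\Big)-O(\delta).$$
As $\delta\to0$, the right side tends to $\mathcal G_s(v)$, by a.e. differentiability of $v$ and bounded convergence.

For the fixed function $v$, each $\tau_I$ is at least the mean of $v'$ over the corresponding interval. Jensen's inequality then gives
$$\sum_{|I|=k}\phi_s(\tau_I)\le M\mathcal G_s(v)+O(k).$$
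Hence $\limsup\mathcal G_s^N(v)\le\mathcal G_s(v)$. ∎
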